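\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblems}[theorem]{Open Problems}
\newcommand{\CAL}{\mathcal C_{AL}}
\newcommand{\dAL}{d_{AL}}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pre}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Additional length complexes:\\ boundary, isometries and failure of acylindricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that normal form paths in any Garside group are contracting when progress is measured in the additional length complex. We deduce a description of the Gromov boundary of this complex by infinite normal forms. We also show that no element acts parabolically, that the loxodromic elements are exactly the Morse elements, and that the complex detects the stable subgroups. On the other hand, we construct a Garside group whose central quotient does not act acylindrically on the additional length complex, for any choice of Garside structure. This answers a question of Calvez and Wiest. The same group has infinitely many Garside structures whose complexes are pairwise not equivariantly quasi-isometric.
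\end{abstract}

\section{Motivation}

Think of a mapping class group acting on its curve complex. Hyperbolicity \cite{MM} is only the first reason why this action is useful. Projections to geodesics of the complex are contracting \cite{MM,Beh}. Every element is elliptic or loxodromic, and the subgroups which embed quasi-isometrically in the complex are the stable ones \cite{MM,DT}. The boundary is the space of ending laminations \cite{Kla}. The action is acylindrical \cite{Bow}. Finally, the complex involves no choices.

Calvez and Wiest \cite{CW1} attached to every Garside group $G$ a hyperbolic graph $\CAL$, the additional length complex, and proposed it as a substitute for the curve complex. How much of the above list does it inherit? In their Open Problems 2.19, items (1), (4) and (7), they ask what its boundary is, whether the action is acylindrical, and whether the complex depends on the Garside structure.

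We shall see that the first three properties on the list have analogues in every Garside group, whereas the last two can fail. All our Garside structures are of finite type. We choose $e\ge1$ with $\Delta^e$ central and put $\bar G=G/\langle\Delta^e\rangle$. Since $\Delta^e$ acts trivially on $\CAL$, the question of acylindricity concerns $\bar G$.

\medskip
\noindent{\bf Theorem } {\sl (A) Let $G$ be any Garside group.
\begin{enumerate}
\item The boundary of $\CAL$ is homeomorphic to the space of infinite normal forms which are unbounded in $\CAL$, where two are identified if the greatest common divisors of their initial segments are unbounded.
\item Every element acts elliptically or loxodromically, and it is loxodromic if and only if it is Morse in $\bar G$. A finitely generated subgroup of $\bar G$ is stable if and only if its orbit map to $\CAL$ is a quasi-isometric embedding.
\item If $\dAL(x,y)\ge 2r+250$, then only finitely many elements of $\bar G$ move both $x$ and $y$ by at most $r$.
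\end{enumerate}
(B) There is a Garside group $G$ with infinite cyclic center such that:
\begin{enumerate}
\item For every Garside structure on $G$, there are loxodromic elements with arbitrarily small stable translation length, and the action of $\bar G$ on $\CAL$ is not acylindrical.
\item There are infinitely many Garside structures on $G$, no two of which have $G$-equivariantly quasi-isometric additional length complexes.
\end{enumerate}}

Thus Problems (1) and (4) are answered. Problem (7) is answered only in its equivariant form (see Remark~\ref{R:limit}). We do not address the conjectures of \cite{CW1} which are specific to braid groups.

The closest earlier results are due to Calvez and Wiest. They constructed loxodromic WPD elements in Artin groups of spherical type \cite{CW2}, and proved that Morse elements of Garside groups are strongly contracting and act loxodromically \cite{CW3}. So one implication in (A)(2) is theirs, and our projection is modelled on their projection to the axis of a rigid element. Our contraction estimate requires no hypothesis on the path, and this is what gives the converse and the boundary. Other hyperbolic models which detect contracting directions are studied in \cite{PSZ,Zb,DSZ}. Property (A)(3) is a form of non-uniform acylindricity, which Genevois proved for contact graphs of cube complexes \cite{Gen}. Shepherd \cite{She} showed that cocompact cubical actions need not be acylindrical on the contact graph. Part (B) shares with his example the use of long but finite flat strips.

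Section~\ref{S:main} contains the contraction estimate and the proof of (A). In Section~\ref{S:ex} we construct the example and prove (B).

\section{The main result}\label{S:main}

\subsection{Projecting to a normal form}

Let $G$ be a Garside group with Garside element $\Delta$. The prefix order $\pre$ is a lattice order on $G$, invariant under left multiplication by $G$ and right multiplication by $\Delta$. Put
$$I(x,y)=\inf(x^{-1}y),\qquad S(x,y)=\sup(x^{-1}y)=-I(y,x),\qquad d=S-I.$$
Both $S$ and $-I$ satisfy the triangle inequality, and
$$I(z,x\wedge y)=\min(I(z,x),I(z,y)),\qquad S(z,x\vee y)=\max(S(z,x),S(z,y)).$$
The function $d$ is the metric of the locally finite graph $\X$ with vertex set $G/\langle\Delta\rangle$ and edges given by simple elements. The group $\bar G$ acts on $\X$ properly and cocompactly. We use the same letter for an element and its coset.

An element $y$ with $\inf y=0$ or $\sup y=0$ is \emph{absorbable} if $\inf(xy)=\inf x$ and $\sup(xy)=\sup x$ for some $x$. The graph $\CAL$ is obtained from $\X$ by joining $g$ to $gy$ for all absorbable $y$. We recognize absorbable elements as follows:
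\begin{equation}\label{E:abs}
u\pre v,\quad I(z,u)=I(z,v),\quad S(z,u)=S(z,v)\quad\Longrightarrow\quad u^{-1}v\text{ is absorbable.}
\end{equation}
Indeed $0\le I(u,v)\le I(z,v)-I(z,u)=0$, and $z^{-1}u$ absorbs $u^{-1}v$.

A \emph{normal path} is a sequence $p=(p_0,\dots,p_n)$ with $I(p_0,p_n)=0$, $S(p_0,p_n)=n$ and $p_j=p_n\wedge p_0\Delta^j$. It spells the left normal form of $p_0^{-1}p_n$. Its subpaths are normal, and its cosets form a geodesic of $\X$, the \emph{preferred path} $A(p_0,p_n)$. We use the following facts from \cite[Lemmas 2.3, 2.5, 2.10, 2.11 and Theorem 2.12]{CW1}.
\begin{itemize}
\item The inverse of an absorbable element is absorbable. An absorbable element of canonical length $k$ is absorbed by an element of infimum $0$ and supremum $k$.
\item $A(x,y)=A(y,x)$, and if $\inf x=\inf y=0$ this path contains $x\wedge y$.
\item $\CAL$ is hyperbolic, and $A(x,y)$ is at Hausdorff distance at most $39$ from a geodesic of $\CAL$ joining $x$ to $y$.
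\end{itemize}
In particular, if $m$ is within $\dAL$-distance $t$ of $A(x,y)$, then
\begin{equation}\label{E:add}
\dAL(x,m)+\dAL(m,y)\le \dAL(x,y)+78+2t.
\end{equation}
It follows that if $m$ is within distance $2$ of each of $A(x,y)$, $A(y,z)$ and $A(x,z)$, then the Gromov product in $\CAL$ satisfies
\begin{equation}\label{E:center}
|\dAL(x,m)-(y|z)_x|\le 82.
\end{equation}

\begin{definition}
Let $p$ be a normal path. For $z\in G$ put
$$\pi(z)=I(z,p_n)-I(z,p_0)\in\{0,\dots,n\},\qquad \eta(z)=d(z,p_{\pi(z)}).$$
These numbers depend only on the coset of $z$. We call $z$ \emph{adapted} if $I(z,p_n)=0$. Each coset has exactly one adapted representative.
\end{definition}

We have $\pi(p_j)=j$. If $z\pre z'\pre z\Delta$, then passing from $z$ to $z'$ lowers each of the two infima by $0$ or $1$. So $\pi$ is $1$-Lipschitz on $\X$. For adapted $z$,
\begin{equation}\label{E:inf}
I(z,p_j)=\min(0,\,j-\pi(z)).
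\end{equation}
In particular $z\pre p_{\pi(z)}$ and $\eta(z)=S(z,p_{\pi(z)})$. The functions $I(\cdot,p_0)$ and $I(\cdot,p_n)$ are monotone, and each takes the same value at $z$ and at $p_{\pi(z)}$. Hence $\pi$ is constant along $A(z,p_{\pi(z)})$.

\begin{lemma}\label{L:center}
(i) If $p_0\pre q\pre p_n$ and $j=S(p_0,q)$, then $\dAL(q,p_j)\le1$.

(ii) For every $z$ we have $|\dAL(p_0,p_{\pi(z)})-(z|p_n)_{p_0}|\le82$.
\end{lemma}

\begin{proof}
(i) This is the argument of \cite[Lemma 2.17]{CW1}: we have $q\pre p_j$, and \eqref{E:abs} applies with $z=p_0$.

(ii) Take $z$ adapted and let $a=\pi(z)$. Since $z\pre p_a\pre p_n$, part (i) puts $p_a$ within distance $1$ of $A(z,p_n)$. The element $q=p_0\vee z$ satisfies $p_0\pre q\pre p_n$ and $S(p_0,q)=a$, so $\dAL(q,p_a)\le1$. Put $t=-I(p_0,z)$. Then $t\ge0$ because $z\pre p_n$, so $p_0\pre q\pre z\Delta^t$. By (i), $q$ is within distance $1$ of $A(p_0,z)$. Now apply \eqref{E:center} with $m=p_a$.
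\end{proof}

\subsection{Contraction}

\begin{definition}
An interval $[a,b]\subseteq[0,n]$ is \emph{essential} if $p_a^{-1}p_b$ is not a product of two positive (possibly trivial) absorbable elements.
\end{definition}

In particular, $[a,b]$ is essential whenever $\dAL(p_a,p_b)\ge3$. Everything in this section rests on the following estimate.

\begin{theorem}\label{T:contr}
Let $p$ be a normal path in a Garside group.

(i) If $d(z,z')\le\eta(z)/3$, then the interval between $\pi(z)$ and $\pi(z')$ is not essential. In particular $\dAL(p_{\pi(z)},p_{\pi(z')})\le2$.

(ii) Suppose that $[a,b]$ and $[b,c]$ are essential. Then every geodesic of $\X$ from $\{\pi\le a\}$ to $\{\pi\ge c\}$ has a vertex $u$ with $\pi(u)=b$ and $d(u,p_b)<c-a$.
\end{theorem}

\begin{lemma}\label{L:key}
Let $z,z'$ be adapted, with $a=\pi(z)<b=\pi(z')$. Then
$$S(z,z')\le d(z,z')\qquad\text{and}\qquad S(z,z')\le\eta(z)+b-a.$$
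If $[a,b]$ is essential, then $S(z,z')>\eta(z)$.
\end{lemma}

\begin{proof}
The first inequality holds because $I(z,z')\le I(z,p_n)=0$, and the second because $z'\pre p_b\pre p_a\Delta^{b-a}$.

Suppose that $S(z,z')\le\eta(z)$. Set $q=p_a\vee z'$, so that $p_a\pre q\pre p_b$. By \eqref{E:inf}, $I(z,p_a)=I(z,p_b)=0$, whence $I(z,q)=0$. Also
$$S(z,q)=\max(S(z,p_a),S(z,z'))=S(z,p_a).$$
So $p_a^{-1}q$ is absorbable by \eqref{E:abs}. Next, $I(p_a,q)=I(p_a,p_b)=0$, and \eqref{E:inf} gives
$$S(p_a,q)=\max(0,-I(z',p_a))=b-a=S(p_a,p_b).$$
So $q^{-1}p_b$ is absorbable too, and $[a,b]$ is not essential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:contr}]
(i) Since $\pi$ is $1$-Lipschitz, $\eta(z')\ge\eta(z)-2d(z,z')\ge d(z,z')$. Thus $d(z,z')\le\min(\eta(z),\eta(z'))$. Lemma~\ref{L:key} gives the claim, whichever of $\pi(z)$ and $\pi(z')$ is smaller.

(ii) The geodesic has vertices $z,u,z'$, in this order, with projections $a,b,c$. Take their adapted representatives. Since $d(z,z')=d(z,u)+d(u,z')$, the triangle inequalities for $S$ and $-I$ are both equalities. By Lemma~\ref{L:key},
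$$\eta(z)+c-a\ \ge\ S(z,z')=S(z,u)+S(u,z')\ >\ \eta(z)+\eta(u).$$
Hence $\eta(u)<c-a$.
\end{proof}

Next we derive a lower bound for distances in $\CAL$.

\begin{definition}
Let $\rho\ge1$ be an integer. A \emph{$\rho$-bypass} of $p$ at $j$ is a path in $\X$ of length at most $600\rho$, from some $p_i$ with $i\le j-\rho$ to some $p_{i'}$ with $i'\ge j+\rho$, whose vertices are all at distance at least $\rho$ from $p_j$.

An interval $[a,b]$ is a \emph{barrier} if no edge of $\CAL$ joins $\{\pi\le a\}$ to $\{\pi\ge b\}$.
\end{definition}

A path in $\CAL$ from $p_0$ to $p_n$ has a vertex projecting to the interior of each barrier. So if there are $M$ barriers with disjoint interiors, then $\dAL(p_0,p_n)\ge M$.

\begin{proposition}\label{P:barrier}
If $p$ has no $\rho$-bypass at any point of $[a,a+1800\rho]\subseteq[0,n]$, then this interval is a barrier.
\end{proposition}

\begin{lemma}\label{L:triangle}
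Let $z,z'$ be adjacent in $\CAL$, with $\pi(z)\le a$ and $\pi(z')\ge a+30\rho$. Then for some $j\in\{a+2\rho,\,a+14\rho,\,a+16\rho,\,a+28\rho\}$ there is a geodesic of $\X$ from $\{\pi\le j-\rho\}$ to $\{\pi\ge j+\rho\}$ which stays at distance at least $2\rho$ from $p_j$. It has length $d(z,z')$ and an endpoint in $\{z,z'\}$.
\end{lemma}

\begin{proof}
Let $k=d(z,z')$. As $k>1$, one of the two vertices is obtained from a representative $g$ of the other as $gy$, with $y$ positive and absorbable. Let $x$ absorb $y$, with $\inf x=0$ and $\sup x=k$, and put $z''=gx^{-1}$. Every prefix of $y$ is absorbed by $x$, so all vertices of $\gamma=A(z,z')$ are at distance exactly $k$ from $z''$.

Suppose that $\pi(z'')\le a+15\rho$. Let $\gamma'$ be a geodesic from $z''$ to $z'$, and put $j=a+16\rho$, $j'=a+28\rho$. If the lemma fails, then both $\gamma$ and $\gamma'$ come closer than $2\rho$ to both $p_j$ and $p_{j'}$. Let $u,u'$ be the corresponding vertices of $\gamma'$. Each is at distance less than $4\rho$ from $\gamma$, so
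$$d(u,u')=|d(z'',u)-d(z'',u')|<8\rho.$$
But $d(u,u')>12\rho-4\rho$, a contradiction. If $\pi(z'')>a+15\rho$, use instead a geodesic from $z$ to $z''$ and the indices $a+2\rho$, $a+14\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:barrier}]
We first show that every subinterval $[b,b+60\rho]$ is essential. Otherwise there is $q$ with $p_b\pre q\pre p_{b+60\rho}$ which is within $\dAL$-distance $1$ of both ends. Lemma~\ref{L:triangle} applies either to $(p_b,q)$ on the first half of the subinterval, or to $(q,p_{b+60\rho})$ on the second half. It gives an index $j$ and a geodesic of length at most $60\rho$. Each endpoint $v$ of this geodesic satisfies $d(v,p_b)\le120\rho$, so $\eta(v)\le240\rho$. Attach the path $A(v,p_{\pi(v)})$ at each endpoint. Since $\pi$ is constant on it, it stays at distance at least $\rho$ from $p_j$. We obtain a $\rho$-bypass at $j$, contrary to the hypothesis.

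Now suppose that an edge joins $\{\pi\le a\}$ to $\{\pi\ge a+1800\rho\}$. Apply Lemma~\ref{L:triangle} with $\rho'=60\rho$ in place of $\rho$. The intervals $[j-\rho',j]$ and $[j,j+\rho']$ are essential, so the resulting geodesic contradicts Theorem~\ref{T:contr}(ii).
\end{proof}

\subsection{The boundary and the isometries}

Let $\Omega$ be the compact space of infinite normal forms, that is, of left-weighted sequences $x=(x_1,x_2,\dots)$ of simple elements other than $1$ and $\Delta$. Put $x^{(n)}=x_1\cdots x_n$. Let $\Omega_\infty$ be the subspace of those $x$ for which $\dAL(1,x^{(n)})$ is unbounded. For such $x$, inequality \eqref{E:add} shows that $x^{(n)}$ converges to a point $x_\infty\in\partial\CAL$.

\begin{theorem}\label{T:boundary}
The map $\Omega_\infty\to\partial\CAL$, $x\mapsto x_\infty$, is continuous, surjective and closed, with compact fibers. Moreover $x_\infty=y_\infty$ if and only if $\dAL(1,x^{(n)}\wedge y^{(n)})$ is unbounded.
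\end{theorem}

\begin{proof}
Continuity follows from \eqref{E:add}: if $x$ and $y$ share their first $n$ letters, then $(x_\infty|y_\infty)_1$ is at least $\dAL(1,x^{(n)})$ minus a constant. The vertex $x^{(n)}\wedge y^{(n)}$ lies on $A(x^{(n)},y^{(n)})$, and by Lemma~\ref{L:center}(i) it is within distance $1$ of $A(1,x^{(n)})$ and of $A(1,y^{(n)})$. So \eqref{E:center} gives the last assertion.

{\bf Claim } Suppose that elements $z_n$ of infimum $0$ converge to $\xi\in\partial\CAL$, and that their normal forms converge letter by letter to $x\in\Omega$. Then $x\in\Omega_\infty$ and $x_\infty=\xi$.

Fix an integer $R\ge3$. Choose $m$ with $(z_n|z_m)_1\ge R+100$ for all $n\ge m$, and let $p$ be the normal path from $1$ to $z_m$. Let $b$ and $c$ be the first indices at which $\dAL(1,p_j)$ equals $R$ and $R+3$. Then $[0,b]$ and $[b,c]$ are essential, and $\pi(z_n)\ge c$ for $n\ge m$ by Lemma~\ref{L:center}(ii). By Theorem~\ref{T:contr}(ii), $A(1,z_n)$ has a vertex $u$ with $\pi(u)=b$ and $d(1,u)<2c$. This bound does not depend on $n$, so for large $n$ the vertex $u$ is one of the $x^{(i)}$. By Lemma~\ref{L:center}(ii), $(u|z_m)_1\ge R-82$. Hence $(u|\xi)_1$ is at least $R$ minus a constant. As $R$ is arbitrary, the claim follows.

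The set of simple elements is finite, so every sequence $z_n\to\xi$ has a subsequence as in the claim. This proves surjectivity. Now take a sequence in $\Omega_\infty$ whose images converge to $\xi$. Applying the claim to sufficiently long initial segments, we find a subsequence converging in $\Omega_\infty$ to a preimage of $\xi$. Both spaces are metrizable, so the map is closed and its fibers are compact.
\end{proof}

A closed continuous surjection is a quotient map, so this proves (A)(1).

Recall that a finitely generated subgroup of $\bar G$ is \emph{stable} if it is undistorted and the geodesics of $\X$ between its points are uniformly Morse \cite{DT}. An element is \emph{Morse} if it generates an infinite stable subgroup. We use the middle recurrence criterion \cite{DMS,ADT}: a family of geodesics is uniformly Morse if and only if for each $C$ there is $D$ such that any path of length at most $C\,d(x,y)$, joining two points $x,y$ of one of the geodesics, meets the $D$-neighborhood of the middle third of the segment between them.

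\begin{proposition}\label{P:morse}
A family of normal paths is uniformly Morse in $\X$ if and only if its members are uniform parametrized quasi-geodesics in $\CAL$.
\end{proposition}

\begin{proof}
We may assume that the family is closed under taking subpaths. Suppose that it is uniformly Morse. A $\rho$-bypass at $j$ extends along $p$ to a path from $p_{j-\rho}$ to $p_{j+\rho}$ of length at most $1200\rho$, at distance at least $2\rho/3$ from the middle third. So for some fixed $\rho$ there are no $\rho$-bypasses. Proposition~\ref{P:barrier} then gives $\dAL(p_0,p_n)\ge\lfloor n/(1800\rho)\rfloor$.

Conversely, suppose that the paths are uniform quasi-geodesics in $\CAL$. Then there is $K$ such that all intervals of length at least $K$ are essential. Given $C$, choose $D\ge6K+12$ with $\lfloor D/3\rfloor\ge6KC$. Suppose that a path of length at most $Cn$ from $p_0$ to $p_n$ avoids the $D$-neighborhood of the middle third. It has a subpath along which $\pi$ runs from $\lceil n/3\rceil$ to $\lfloor 2n/3\rfloor$ and stays between these values. There $\eta>D$, so by Theorem~\ref{T:contr}(i), $\pi$ changes by less than $K$ in any $\lfloor D/3\rfloor$ or fewer steps. Hence $n/3-2\le n/6+K$, and $n\le D$. But then $p_0$ lies in the neighborhood, a contradiction.
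\end{proof}

\begin{proof}[Proof of (A)(2)]
If $\Lambda\le\bar G$ is stable, then by Proposition~\ref{P:morse} the metrics $\dAL$, $d$ and the word metric of $\Lambda$ are comparable on $\Lambda$.

Conversely, suppose that $\Lambda$ embeds quasi-isometrically in $\CAL$. It is undistorted, since $\dAL\le d$. Let $(g_t)$ be a word geodesic of $\Lambda$ from $1$ to $g$, and let $p$ be the normal path from $1$ to the coset of $g$. In what follows the constants depend only on $\Lambda$. The numbers $\pi(g_t)$ go from $0$ to $n$ in steps of size at most some $C$. Since $(g_t)$ is a quasi-geodesic in a hyperbolic space, Lemma~\ref{L:center}(ii) gives $\dAL(1,p_{\pi(g_t)})=\dAL(1,g_t)+O(1)$. Given $a<b$, choose $t,t'$ with $\pi(g_t)$ and $\pi(g_{t'})$ within $C$ of $a$ and $b$. Then $|t-t'|\ge(b-a)/C-2$, and
$$\dAL(p_a,p_b)\ge|\dAL(1,g_t)-\dAL(1,g_{t'})|-O(1)\ge\dAL(g_t,g_{t'})-O(1).$$
So the paths $p$ are uniform quasi-geodesics in $\CAL$, and $\Lambda$ is stable by Proposition~\ref{P:morse}. For cyclic $\Lambda$ we obtain that the loxodromic elements are the Morse elements.

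It remains to exclude parabolic elements. By a theorem of Lee and Lee \cite{LL}, every element has a positive power conjugate to an element $g$ with $\inf(g^k)=k\inf g$ and $\sup(g^k)=k\sup g$ for all $k\ge1$. After taking the $e$-th power and multiplying by a power of $\Delta^e$, we may assume that $\inf g=0$. Then $1\pre g^k\pre g^{k+l}$ and $\inf(g^{k+l})=0$. By Lemma~\ref{L:center}(i) and \eqref{E:add}, the numbers $a_k=\dAL(1,g^k)$ satisfy $a_{k+l}\ge a_k+a_l-80$. Either they are all at most $80$, or they grow linearly.
\end{proof}

\begin{proof}[Proof of (A)(3)]
Let $p$ be a normal path from $x$ to $y$. Let $a,b,c$ be the first indices at which $\dAL(x,p_j)$ equals $r+161$, $r+164$ and $r+167$. Suppose that $g$ moves $x$ and $y$ by at most $r$. By Lemma~\ref{L:center}(ii),
$$\dAL(x,p_{\pi(gx)})\le r+82,\qquad \dAL(x,p_{\pi(gy)})\ge r+168.$$
So $\pi(gx)\le a$ by \eqref{E:add}, and $\pi(gy)\ge c$. By Theorem~\ref{T:contr}(ii), the geodesic $gp$ passes within distance $c-a$ of $p_b$. Hence $d(x,gx)\le3d(x,y)$, and the action on $\X$ is proper.
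\end{proof}

\begin{openproblems}
\begin{enumerate}
\item Does $\partial\CAL$ always have finite topological dimension?
\item Can $\dAL$ be estimated, up to multiplicative and additive constants, in polynomial time?
\end{enumerate}
\end{openproblems}

\section{The special case of a group built from two clocks}\label{S:ex}

We shall construct a Garside group with Morse elements of length about $P$ whose axes lie in flat strips of width about $P^2$, for arbitrarily large $P$. Each row of such a strip records the state of two clocks with coprime periods of size about $P$. The strip ends when both clocks ring at once.

\subsection{The group}

Consider the alphabets
$$V=\F_3\times\F_5,\qquad H=\{h_{q,b}\mid q\in\{3,5\},\ b\in\F_q\}\cup\{f\},$$
and write $c$ for the letter $(0,0)\in V$. Let $\sigma$ be the involution of $V$ which fixes $v$ if a coordinate of $v$ is zero, and negates both coordinates otherwise. Let $\Gamma$ be the group with generators $H\sqcup V$ and relations
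$$v\cdot h_{q,b}=h_{q,b+a}\cdot v',\qquad v\cdot f=f\cdot\sigma(v).$$
Here $a$ is the $\F_q$-coordinate of $v$, and $v'$ is obtained from $v$ by replacing $a$ with $a+2b$. The first rule is a lamplighter automaton of the kind studied in \cite{SS}.

All relations have the form $vh=h'v'$. Each of the four pairs $(v,h)$, $(h,v')$, $(h',v')$, $(v,h')$ takes every possible value in exactly one relation. So the presentation complex is a complete square complex, and we have the following standard facts \cite{Wise,GM}.

The group $\Gamma$ acts simply transitively on the vertices of a product of directed trees $T_H\times T_V$, preserving the factors and the directions. For $\omega$ in the free group $F(V)$ and $x\in F(H)$, there are unique $x'\in F(H)$ and $\omega^x\in F(V)$ with
$$\omega x=x'\omega^x.$$
They are found by pushing the letters of $\omega$ through $x$ one at a time, beginning with the last. This defines a right action of $F(H)$ on reduced words in $V^{\pm1}$. It preserves lengths and signs of letters, and it sends suffixes to suffixes. Likewise $x'$ has the same length and signs as $x$. The element $x'\omega^x$ moves the base vertex of $T_V$ by the length of $\omega^x$.

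Put $G_0=\Gamma\times\langle\alpha\rangle\times\langle\beta\rangle\cong\Gamma\times\Z^2$ and $\Delta=\alpha\beta$. Let $G_1\cong\Z^3$ have basis $c,s,t$, and write $\Delta=cst$ in $G_1$. Our group is
$$G=G_0*_CG_1=\langle\, G_0,s\mid [s,c]=[s,\Delta]=1\,\rangle,\qquad C=\langle c,\Delta\rangle\cong\Z^2.$$
For $h\in H$ and $v\in V$ put $\bar h=h^{-1}\alpha$ and $\bar v=v^{-1}\beta$. Define
$$D_H=\{1,\alpha\}\cup\{h,\bar h\mid h\in H\},\qquad D_V=\{1,\beta\}\cup\{v,\bar v\mid v\in V\},\qquad D_0=D_HD_V.$$
Let $D_1$ be the set of the eight products of subsets of $\{c,s,t\}$. Then $D_0\cap D_1=\{1,c,c^*,\Delta\}$, where $c^*=c^{-1}\Delta$.

\begin{proposition}\label{P:garside}
$G$ is a Garside group with Garside element $\Delta$ and set of simple elements $D=D_0\cup D_1$.
\end{proposition}

Related constructions of Garside groups by amalgamation and by adding a central factor appear in \cite{Pic,HH}.

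\begin{proof}
We use the germ criterion (\cite[Section 3]{Bes}, \cite[Chapter VI]{Found}). Suppose that a finite set $D$ has a partial product which is unital, associative and cancellative, and an additive length which is positive on $D\setminus\{1\}$. Suppose that every element is a left and a right divisor of $\Delta\in D$, and that left divisibility is a lattice order. Then the group $G(D)$ presented by the partial product is Garside, with simple elements $D$.

For $\gamma\in\Gamma$, let $\nu_H(\gamma)$ be the number of edges crossed backwards by the geodesic of $T_H$ from the base vertex to its image under $\gamma$. Define $\nu_V$ similarly. These functions are subadditive, so the elements $\gamma\alpha^k\beta^l$ with $k\ge\nu_H(\gamma)$ and $l\ge\nu_V(\gamma)$ form a submonoid of $G_0$. In this monoid, the set of left divisors of the central element $\Delta$ is $D_0$, and so is the set of right divisors. Under the identification of $G_0$ with the vertices of $(T_H\times\Z)\times(T_V\times\Z)$, left divisibility is a product order. So $D_0$ is the product of two lattices of height two, isomorphic to $D_H$ and $D_V$. The set $D_1$ is a Boolean lattice. In both $D_0$ and $D_1$, the element $c$ is an atom, $c^*$ is a coatom, and the two are incomparable.

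Declare $ab$ to be defined in $D$ if $a$, $b$ and $ab$ lie in a common $D_i$. Suppose that $ab$ and $(ab)g$ are defined, the first in one $D_i$ and the second in the other. Then $ab\in\{1,c,c^*,\Delta\}$. In the first two cases $a,b\in\{1,c\}$, and in the last two $g\in\{1,c\}$. So both products take place in a single $D_i$, where associativity holds. The other bracketing is symmetric. Cancellativity is inherited from $G$. For the length, give $t$ weight $2$ and all other atoms weight $1$.

If $a,b\in D_i$, they have a common upper bound outside $D_i$ only when $a,b\in\{1,c\}$. So their join in $D_i$ is a join in $D$. If $a\in D_0\setminus D_1$ and $b\in D_1\setminus D_0$, their common upper bounds form a nonempty subset of the chain $c^*\pre\Delta$. Thus $D$ is a lattice.

Finally, the products in $D_i$ hold in $G_i$, they express every element of $D_i$ in terms of the generators of $G_i$, and they imply the defining relations of $G_i$. So $G(D_i)=G_i$, and $G(D)$ is the amalgam $G$.
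\end{proof}

Killing $\alpha$, $\beta$ and $s$ gives a retraction $G\to\Gamma$, so $G$ acts on $T_V$. Let $|g|_V$ be the displacement of the base vertex. It is $0$ for $\Delta$ and at most $1$ for every simple element. Hence
\begin{equation}\label{E:V}
|g^{-1}g'|_V\le d(g,g').
\end{equation}

\subsection{The clocks}

For $n\ge1$ let $P=P_n=3^n$, let $Q=Q_n$ be the power of $5$ with $P\le Q<5P$, and put $w=w_n=PQ-1$.

\begin{lemma}\label{L:clock}
There is a positive word $u$ of length $P+Q$ in $H\setminus\{f\}$ such that $x=x_n=uf^Pu^{-1}$ satisfies
$$(c^j)^x=c^j\iff0\le j\le w.$$
Moreover $|c^jxc^{j'}|_V\ge|j|+|j'|-2w$ for all $j,j'\in\Z$.
\end{lemma}

\begin{proof}
Push a sequence of letters of $V$ through $h_{q,b}$. Let $A,A'\in\F_q[[T]]$ be the generating series of the $\F_q$-coordinates of the incoming and outgoing letters. The series of successive states is $B=(b+TA)/(1-T)$, so
$$A'=A+2B=\frac{(1+T)A+2b}{1-T}.$$
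Let $N$ be a power of $q$, so that $(1-T)^N=1-T^N$. On input $A=0$, the word $h_{q,b_1}\cdots h_{q,b_N}$ has output
$$\frac{1}{1-T^N}\sum_{i=1}^N2b_i\,(1+T)^{N-i}(1-T)^{i-1}.$$
As $q$ is odd, the polynomials $(1+T)^{N-i}(1-T)^{i-1}$ form a basis of the polynomials of degree less than $N$. So these words correspond bijectively to $N$-periodic outputs. In particular each word returns to itself after $N$ steps. Choose the word with output $T^{N-1}/(1-T^N)$, once for $(q,N)=(3,P)$ and once for $(q,N)=(5,Q)$. Let $u$ be the product of the two.

Now push $c,c,c,\dots$ through $u$, with outputs $o_0,o_1,\dots$. The letter $o_i$ has two nonzero coordinates exactly when $i\equiv-1$ modulo $PQ$. For $j\ge0$ we have $(c^j)^u=o_{j-1}\cdots o_0$. For $j<0$ the word $(c^j)^u$ ends in $o_w^{-1}$, because $u$ returns to itself after $w+1$ steps. Since $P$ is odd, $f^P$ acts on words by applying $\sigma$ to each letter. So it fixes $(c^j)^u$ exactly when $0\le j\le w$. This proves the first statement.

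Finally, $|c^jxc^{j'}|_V$ is the reduced length of $(c^j)^xc^{j'}$. If $l$ letters cancel on each side, then the suffix of length $l$ of $(c^j)^x$ is a power of $c$. It is the image of the suffix $c^{\pm l}$ of $c^j$ and has the same signs, so $x$ fixes $c^{\pm l}$. Thus $l\le w$.
\end{proof}

The center of $G$ lies in $C$, and by the lemma no nontrivial power of $c$ is central. So $Z(G)=\langle\Delta\rangle$.

Put
$$g_n=x_n\,\alpha^{P+Q}\,s.$$
Replacing each $h^{-1}$ in $x_n$ by $\bar h$ writes $g_n$ as a product of $\ell_n=3P+2Q+1\le14P$ atoms. Note that $w_n/\ell_n\to\infty$.

The exponent sum of $f$ is a homomorphism on $\Gamma$. So there is an automorphism $\varphi$ of $G$ which sends $f$ to $f\alpha$ and fixes $\alpha$, $\beta$, $s$ and the other letters of $H\sqcup V$. It satisfies $\varphi^r(g_n)=\alpha^{rP_n}g_n$.

\begin{lemma}\label{L:lower}
Let $r\ge0$, and let $y$ be a positive word in $g_1,g_2,\dots$ containing $g_n^k$ as a subword. Put $L=\ell_n+rP_n$, and let $\rho\ge\max(4w_n,1300L)$ be an even integer. Then $\inf\varphi^r(y)=0$. In the normal path $p$ from $1$ to $\varphi^r(y)$, the subword corresponds to an interval of length $kL$, which contains $\lfloor kL/(1801\rho)\rfloor$ barriers with disjoint interiors.
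\end{lemma}

\begin{proof}
Spell each $\varphi^r(g_m)$ as $rP_m$ letters $\alpha$ followed by the $\ell_m$ atoms of $g_m$. We check that consecutive letters $a,b$ satisfy $a^{-1}\Delta\wedge b=1$.
\begin{itemize}
\item If $a,b\in D_H$, the meet equals $a^{-1}\alpha\wedge b$. It is trivial, because either $a=\alpha$, or $a$ and $b$ are atoms with $ab\ne\alpha$.
\item If $b=s$, then $a^{-1}\Delta\in D_0\setminus\{c^*,\Delta\}$, so $s$ is not a prefix of it.
\item If $a=s$, the only nontrivial prefix of $a^{-1}\Delta=ct$ in $D_0$ is $c$, which is not a prefix of $b$.
\end{itemize}
So we have spelled the normal form. It consists of \emph{blocks} in $G_0\setminus C$, separated by letters $s$.

By Proposition~\ref{P:barrier}, it suffices to exclude a $\rho$-bypass at any $j$ for which $J=[j-\rho/2,j+\rho/2]$ lies in our interval. The cosets $gC$ are the edges of the Bass--Serre tree of the amalgam. Adjacent vertices of $\X$ give edges of the tree which are equal or share an endpoint. The beginnings and ends of the blocks of $p$ give a reduced edge path. So a bypass at $j$ visits all of these cosets which come from $J$, and its first visits occur in order.

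There are at least $\rho/L-2\ge1298$ complete blocks in $J$. Suppose that one of them leads from $g$ to $g'$, and that the first visits to $gC$ and $g'C$ are at $gc^i$ and $g'c^{i'}$. These vertices are at distance at least $\rho$ from $p_j$, whereas $g$ and $g'$ are within $\rho/2$ of $p_j$. So $|i|,|i'|\ge\rho/2$. By \eqref{E:V} and Lemma~\ref{L:clock},
$$d(gc^i,g'c^{i'})\ge|c^{-i}x_nc^{i'}|_V\ge\rho-2w_n\ge\rho/2.$$
The bypass therefore has length at least $649\rho$, which is too long.
\end{proof}

Taking $r=0$ and $y=g_n^k$, we see that $g_n$ is loxodromic. By (A)(2), it is Morse in $G/Z(G)$.

\subsection{The action is never acylindrical}

\begin{theorem}\label{T:notacyl}
Equip $G$ with an arbitrary Garside structure, and let $\dAL'$ be its additional length metric. Every $g_n$ is loxodromic for $\dAL'$. There are $\varepsilon,B>0$ such that, for all large $n$,
$$\dAL'(1,g_n^k)\le B\qquad\text{whenever }0\le k\le\varepsilon w_n/\ell_n.$$
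\end{theorem}

\begin{proof}
Let $\Delta'$, $\X'$ and $d'$ refer to the new structure. A central power of $\Delta'$ generates a subgroup of finite index in $Z(G)=\langle\Delta\rangle$. The quotient $\bar G$ by this subgroup acts properly and cocompactly on both $\X$ and $\X'$. Hence $K^{-1}d-K\le d'\le Kd+K$ on $G$, for some $K$.

So $g_n$ is Morse in $\bar G$, and it is loxodromic for $\dAL'$ by (A)(2). The element $c$ is not Morse, since $c$ and $\alpha$ generate a copy of $\Z^2$ in $\bar G$. By (A)(2) again, it is elliptic: there is $R$ with $\dAL'(1,c^j)\le R$ for all $j$.

Write $g,w,\ell$ for $g_n,w_n,\ell_n$. By Lemma~\ref{L:clock}, $c^wx_nc^{-w}$ is a word in $H^{\pm1}$ with the same length and signs as $x_n$. Since $c$ commutes with $\alpha$ and $s$, the element $c^wgc^{-w}$ is a product of $\ell$ atoms of $D$. Put $z=c^{-w}$ and $z'=g^kc^{-w}$. Then
$$d(z,z')\le k\ell,\qquad d(1,g^k)\le k\ell,\qquad d(1,z)\ge w,$$
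the last inequality by \eqref{E:V}.

Let $p$ be the normal path of the new structure from $1$ to the coset of $g^k$. It has length at most $Kk\ell+K$. Therefore
$$\eta(z)\ge w/K-2K-Kk\ell,\qquad d'(z,z')\le Kk\ell+K.$$
If $k\ell\le w/(8K^2)$ and $n$ is large, then $d'(z,z')\le\eta(z)/3$. Theorem~\ref{T:contr}(i) gives $\dAL'(p_{\pi(z)},p_{\pi(z')})\le2$. On the other hand $z$ and $z'$ are within $\dAL'$-distance $R$ of $1$ and $g^k$ respectively. By Lemma~\ref{L:center}(ii),
$$\dAL'(1,p_{\pi(z)})\le R+82,\qquad \dAL'(1,p_{\pi(z')})\ge\dAL'(1,g^k)-R-82.$$
Hence $\dAL'(1,g^k)\le2R+166$.
\end{proof}

Since $w_n/\ell_n\to\infty$, the stable translation lengths of the $g_n$ are positive and tend to $0$. The vertices $1$ and $g_n^N$ are arbitrarily far apart for large $N$. Both are moved by at most $B$ by all the distinct isometries $g_n^k$ with $0\le k\le\varepsilon w_n/\ell_n$. So the action is not acylindrical, and (B)(1) is proved.

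\subsection{The complex depends on the Garside structure}

We return to the structure of Proposition~\ref{P:garside}. The idea is to place strips of decreasing widths end to end, so that together they just contain a flat triangle. After stretching by $\varphi^r$, they no longer do. Put
$$k_n=\lfloor w_n/(2\ell_n)\rfloor,\qquad y_N=g_N^{k_N}\cdots g_2^{k_2}g_1^{k_1}.$$

\begin{theorem}\label{T:depends}
Every $y_N$ is absorbable. If $r\ge10^6$, then $\dAL(1,\varphi^r(y_N))\to\infty$ as $N\to\infty$.
\end{theorem}

\begin{proof}
Write $y_N=a_1\cdots a_M$ as a product of atoms, as above. Since $w_{n+1}\ge3w_n$, we have $\sum_{m\le n}k_m\ell_m\le w_n$. So if $a_i$ belongs to a copy of $g_n$, then $M-i<w_n$.

In the product $c^My_N$, push the last $c$ to the right through $M-1$ letters, the preceding one through $M-2$ letters, and so on. A block of a copy of $g_n$ is reached by at most $w_n$ of these letters. By Lemma~\ref{L:clock}, each letter which crosses the whole block leaves it as $c$, and so can also cross the following $s$. The process is therefore well defined. It writes $c^My_N$ as a product of $M$ factors of the form $vh$, $v\bar h$ or $cs$. These are simple, so $\sup(c^My_N)\le M$.

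The homomorphism $G\to\Z$ which sends $\beta$ to $1$ and kills $\Gamma$, $\alpha$ and $s$ is nonnegative on simple elements. It sends $\Delta$ to $1$, and it sends the positive elements $c^M$ and $c^My_N$ to $0$. So both have infimum $0$. By \eqref{E:V}, $\sup(c^M)=M$. As $y_N$ is positive, $\sup(c^My_N)=M$ as well. Thus $c^M$ absorbs $y_N$.

Now fix $r\ge10^6$ and put $L_n=\ell_n+rP_n$. For all large $n$ we have $4w_n\ge1300L_n$ and $k_n\ell_n\ge w_n/4$. Since $L_n\ge r\ell_n/14$,
$$k_nL_n\ge rw_n/56\ge1801\cdot4w_n.$$
Apply Lemma~\ref{L:lower} with $\rho=4w_n$. For each such $n\le N$, the subword $g_n^{k_n}$ contributes a barrier to the normal path of $\varphi^r(y_N)$. These barriers have disjoint interiors, and their number tends to infinity with $N$.
\end{proof}

\begin{proof}[Proof of (B)(2)]
For $i\in\Z$, the set $\varphi^i(D)$ is the set of simple elements of a Garside structure on $G$. Its additional length metric is $(g,g')\mapsto\dAL(\varphi^{-i}g,\varphi^{-i}g')$. Suppose that the complexes for two indices $i<j$ are equivariantly quasi-isometric. Then the two metrics have the same bounded subsets of $G$. So $\varphi^{j-i}$ sends $\dAL$-bounded sets to $\dAL$-bounded sets, and so do all its positive powers. This contradicts Theorem~\ref{T:depends}.
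\end{proof}

\begin{remark}\label{R:limit}
The complexes in this proof are isometric as abstract graphs, and by (A)(2) they have the same loxodromic elements. It is the actions of $G$ which are inequivalent. We do not know whether one Garside group can have two additional length complexes which are not quasi-isometric even after forgetting the action.
\end{remark}

\end{document}
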